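\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,longtable,booktabs}
\usepackage{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Kbar}{\overline{K}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Stable irrationality of Fano 3-folds in small codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

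\begin{abstract}
We show that the very general member of each of the 250 known families of
quasismooth Fano 3-folds of index~1 and codimension at most~3 is not stably
rational, and we give examples over $\Q$ in every family.
\end{abstract}
\maketitle

\section{Introduction}

This paper settles the stable rationality problem for very general members of
Iano-Fletcher's 85 families of Fano 3-folds in codimension~2 and Alt{\i}nok's
70 families in codimension~3. The proof also covers the 95 families of
hypersurfaces, where the answer is due to Okada \cite{Ok19}. The equations we
use are in \S\ref{s!explicit}, and the numerical data for codimension~3 are in
Table~\ref{tab!pf}.

By a {\em Fano 3-fold} we mean a complex projective 3-fold $X$ with terminal
$\Q$-factorial singularities and $-K_X$ ample. Its {\em codimension} is that of
the embedding in weighted projective space given by minimal generators of the
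anticanonical ring. A variety $X$ is {\em stably rational} if $X\times\PP^n$ is
rational for some~$n$. It is {\em retract rational} if the identity map of some
dense open subset factors through an open subset of a projective space. Stably
rational varieties are retract rational.

The proof has two steps. We first give a criterion for an affine double cover
$z^2=g$ in characteristic~2 to carry a 2-form that vanishes along every divisor
at infinity (Theorem~\ref{th!cover}). We then show that each of the 250 families
has an affine chart that reduces modulo~2 to one of just two such covers. This
gives the following result.

\begin{thm}\label{th!main}
Fix any one of the $95+85+70$ families of quasismooth Fano 3-folds of index~1
and codimension at most~3 recalled in \S\ref{s!families}.
\begin{enumerate}
\item\label{main1}
A very general member $X$ is not retract rational, and so is not stably
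rational. Every dominant rational map $\PP^3\dashrightarrow X$ has even degree.
\item\label{main2}
The same conclusions hold over $\C$ for every member given by integer
coefficients with the parities prescribed in \S\ref{s!explicit}. In particular,
they hold for a Zariski dense set of members defined over~$\Q$.
\end{enumerate}
\end{thm}

In \S\ref{s!lift} we reduce both parts to finding suitable equations over
$\F_2$, and in \S\ref{s!explicit} we write these down. The bound on the
codimension is sharp (\S\ref{s!codim4}).

\section{Preliminaries}

\subsection{The 250 families}\label{s!families}

The families are as follows:
\begin{itemize}
\item 95 families of hypersurfaces $X_d\subset\PP(1,a_1,\dots,a_4)$ \cite{IF};
\item 85 families of complete intersections
$X_{d_1,d_2}\subset\PP(a_0,\dots,a_5)$ \cite{IF};
\item the family $X_{2,2,2}\subset\PP^6$, and 69 families
$X\subset\PP(1,a_1,\dots,a_6)$ cut out by the $4\times4$ Pfaffians of a skew
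$5\times5$ matrix of forms \cite{Alt}.
\end{itemize}
In each case $-K_X=\cO_X(1)$. We number the families as in the Graded Ring
Database \cite{GRDB}. Brown and Fatighenti tabulate all of them with this
numbering in \cite[Tables~1--3]{BF}, and we take our numerical data from there.

The coefficients of the equations, or of the matrix entries in the Pfaffian
case, form an affine space. A {\em member} of the family is a quasismooth Fano
3-fold given by a complex point of this space. The members form a dense open
subset defined over~$\Q$. For {\em very general} it will be enough that the
coefficients are algebraically independent over~$\Q$.

\subsection{What is known about rationality}

All members of the 95 families are birationally rigid \cite{CPR,ChP}, and hence
irrational. In higher codimension rigidity is the exception: the general member
is rigid in 19 of the 85 families and in 3 of the 70 (see \cite{Ok14,AO}).
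Further families are irrational because they are birationally solid. The survey
\cite{DGO} reports that rigidity and solidity are the only known sources of
irrationality for the families in codimension~2. These methods do not address
stable rationality.

For that one uses the specialisation method of Voisin \cite{Voi} and
Colliot-Th\'el\`ene--Pirutka \cite{CTP}. Hassett and Tschinkel \cite{HT} treat
smooth Fano 3-folds, including $X_{2,3}\subset\PP^5$ and $X_{2,2,2}\subset\PP^6$,
and Okada \cite{Ok19} treats the 95 hypersurfaces. We know of no treatment of
the other 153 families, although some of them are birational to del Pezzo
fibrations, for which there are related results in \cite{HT,KO}.

\subsection{Decomposition of the diagonal}

Varieties are integral and quasiprojective. Let $V$ be a variety over an
algebraically closed field, with function field~$L$. The generic point of $V$
determines a class $\delta_V\in\CH_0(V_L)$. We say that $V$ has an {\em odd
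decomposition} if $N\delta_V$ lies in the image of $\CH_0(V)\to\CH_0(V_L)$ for
some odd integer~$N$. We do not assume that $V$ is proper, and the property
passes to nonempty open subsets. The next two lemmas are standard; we prove them
in the form we need.

\begin{lemma}\label{lem!rat}
Let $X$ be a complex projective 3-fold that is retract rational, or that admits
a dominant rational map $\PP^3\dashrightarrow X$ of odd degree. Then $X$ has an
odd decomposition.
\end{lemma}

\begin{proof}
We may push cycles forward from a resolution, so assume that $X$ is smooth. Pick
a point $P\in X$. If $X$ is retract rational, then $\delta_X=[P]$ by
\cite[Lemme~1.5]{CTP}. Otherwise there is a generically finite morphism
$f\colon Y\to X$ of odd degree~$N$ with $Y$ smooth, projective and rational. The
class $f^*(\delta_X-[P])\in\CH_0(Y_L)$ has degree zero, so it vanishes. Applying
$f_*$ gives $N\delta_X=N[P]$.
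\end{proof}

From now on $k=\overline{\F}_2$, and $R$ is the ring of Witt vectors of $k$,
with fraction field~$K$. The field $\Kbar$ is abstractly isomorphic to~$\C$.

\begin{lemma}\label{lem!spec}
Let $\cV$ be a smooth quasiprojective $R$-scheme such that $\cV_{\Kbar}$ and
$\cV_k$ are varieties. If $\cV_{\Kbar}$ has an odd decomposition, then so
does~$\cV_k$.
\end{lemma}

\begin{proof}
Suppose that $N\delta=\zeta$ with $N$ odd and $\zeta\in\CH_0(\cV_{\Kbar})$. We
may replace $K$ by a finite extension and $R$ by its integral closure, which is
again a discrete valuation ring with residue field~$k$. So assume that $\zeta$
is defined over $K$ and that the relation holds over $F=K(\cV_K)$.

Let $B$ be the local ring of $\cV$ at the generic point of $\cV_k$. It is a
discrete valuation ring with fraction field $F$ and residue field $L=k(\cV_k)$,
and a uniformiser of $R$ is a uniformiser of~$B$. Taking the closure of a cycle
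in $\cV_B$ and intersecting with the special fibre gives the specialisation map
\[
\CH_0(\cV_F)\longrightarrow\CH_0(\cV_L)
\]
of \cite[\S20.3]{Ful}, which does not require properness. The closure of
$\delta$ is the tautological section $\Spec B\to\cV_B$, so $\delta$ maps to
$\delta_{\cV_k}$. Since $B$ is flat over $R$, the closure of $\zeta_F$ is the
base change of the closure of $\zeta$ in~$\cV$. So $\zeta_F$ maps into the image
of $\CH_0(\cV_k)$, as required.
\end{proof}

\subsection{The method and its sources}

Koll\'ar \cite{Kol} discovered that inseparable covers carry differential forms,
and Totaro \cite{Tot} used these forms to obstruct stable rationality, obtaining
examples over $\Q$ as well. Okada \cite{Ok19} follows this route. It requires
control of all the singularities of a projective degeneration, family by family.

We use only an affine open subset of the degeneration. What happens outside it
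does not matter, and our projective degenerations are usually reducible. In
exchange, the obstruction must vanish along the boundary. That idea is due to
Schreieder \cite{Sch}, in the setting of unramified cohomology. Nicaise and Ottem
\cite{NO} deduce the stable irrationality of many families from a single Newton
polytope, and Lange and Zhang \cite{LZ} use affine degenerations to pass from
hypersurfaces to complete intersections. Our two covers are birational to conic
bundles; other obstructions for conic bundles in characteristic~2 appear in
\cite{ABBB,AA}. What we add is the criterion of Theorem~\ref{th!cover} and the
equations of \S\ref{s!explicit}.

\section{Double covers in characteristic 2}

\subsection{Forms that vanish at infinity}

Let $U$ be a smooth 3-fold over $k$ with function field~$L$. Let $\nu$ be a
divisorial valuation of $L$, that is, the order of vanishing along a prime
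divisor $E$ on a smooth model. Write $\cO_\nu$ for its valuation ring. Choose a
uniformiser $\pi$ and $t_2,t_3\in\cO_\nu$ such that $d\pi,dt_2,dt_3$ is a basis
of $\Omega^1_{\cO_\nu/k}$. The module of logarithmic forms
\[
\Lambda=\cO_\nu\,\frac{d\pi}{\pi}\oplus\cO_\nu\,dt_2\oplus\cO_\nu\,dt_3
\]
contains $\dlog f=df/f$ for every $f\in L^*$. For a rational $q$-form $\omega$,
let $\nu(\omega)$ be the supremum of the integers $n$ with
$\omega\in\pi^n\bigwedge^q\Lambda$. Then
\begin{equation}\label{eq!log}
\nu(\dlog f\wedge\dlog f')\ge0\qquad\text{for all } f,f'\in L^*.
\end{equation}
The inequality is strict if $f'$ is a unit of $\cO_\nu$ whose residue is a
constant $c\in k$, since then $f'-c\in\pi\cO_\nu$ and so $df'\in\pi\Lambda$.

A 2-form $\omega$ with $\nu(\omega)>0$ is an $\cO_\nu$-linear combination of
$d\pi\wedge dt_2$, $d\pi\wedge dt_3$ and $\pi\,dt_2\wedge dt_3$. So it is regular
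at the generic point of $E$, and its pullback to $E$ is zero there.

The next lemma is a version of \cite[Lemma~2.2]{Tot} for open varieties.

\begin{lemma}\label{lem!obs}
Suppose that $U$ has a nonzero regular 2-form $\eta$ such that $\nu(\eta)>0$ for
every divisorial valuation $\nu$ with no centre on~$U$. Then $U$ has no odd
decomposition.
\end{lemma}

\begin{proof}
We use two published results.
\begin{itemize}
\item A projective 3-fold over $k$ has a projective resolution that is an
isomorphism over its smooth locus (Cossart--Piltant \cite{CoP}).
\item For a smooth projective 3-fold $Y$ over $k$, the group $\CH_3(Y\times Y)$
acts on $H^0(Y,\Omega^2_Y)$. If $Z$ is a smooth projective 3-fold with a morphism
$(p,q)\colon Z\to Y\times Y$, then the cycle $(p,q)_*[Z]$ acts as $p_*q^*$. The
pushforward $p_*$ commutes with restriction to open subsets of $Y$, and the
diagonal acts as the identity (Chatzistamatiou--R\"ulling \cite[\S\S2--3]{CR}).
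\end{itemize}

Choose a smooth projective compactification $Y$ of~$U$. By hypothesis $\eta$ is
regular in codimension~1 on $Y$, so it is regular on~$Y$. Its pullback to each
divisor in $Y\setminus U$ is generically zero.

Suppose that $N\delta_U=\zeta$ with $N$ odd and $\zeta$ a 0-cycle on~$U$. By the
localisation sequence, $N$ times the diagonal of $Y$ is rationally equivalent to
a 3-cycle supported on
\[
(D\times Y)\cup(Y\times W),\qquad\text{where } D\subsetneq Y \text{ is closed and }
W=(Y\setminus U)\cup\operatorname{Supp}\zeta .
\]
Let $(p,q)\colon Z\to Y\times Y$ be a resolution of a component of this cycle. If
$p(Z)\subset D$, then $p_*q^*\eta$ vanishes on $Y\setminus D$, so it is zero. If
$q(Z)\subset W$, then $q(Z)$ is either a divisor in $Y\setminus U$ or has
dimension at most~1, and in both cases $q^*\eta=0$. Hence $N\eta=0$, which is
impossible because $N$ is odd.
\end{proof}

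\subsection{A criterion for covers of the torus}

Let $M=\Z^3$ and $T=\Spec k[M]$, and write $y^a=y_1^{a_1}y_2^{a_2}y_3^{a_3}$ for
$a\in M$. For a finite set $A\subset M$, put
\[
g=\sum_{a\in A}y^a\qquad\text{and}\qquad V_g=(z^2=g)\subset T\times\A^1 .
\]
It is important that the divisor $z=0$ is included in~$V_g$.

\begin{thm}\label{th!cover}
Suppose that
\begin{enumerate}
\item\label{c1} $A$ has at most six elements, and their classes in $M/2M$ are
distinct and nonzero;
\item\label{c2} some $m\in A$ lies in the interior of the convex hull of $A$
in~$\R^3$;
\item\label{c3} $dg$ has only finitely many zeros on~$T$.
\end{enumerate}
Then $V_g$ is a variety, and its smooth locus $U$ has no odd decomposition.
\end{thm}

\begin{proof}
By \eqref{c1}, $g$ is not a square, so $V_g$ is integral. Its singular points are
those lying over the zeros of $dg$, so there are finitely many by~\eqref{c3}. We
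construct a form $\eta$ as in Lemma~\ref{lem!obs}.

Each $D\in\Hom(M,\F_2)$ defines a vector field on $T$ by $Dy^a=D(a)y^a$.
By~\eqref{c2}, $A$ has at least five elements. A plane in $M/2M$ has only three
nonzero elements, so $Dg\ne0$ whenever $D\ne0$. The form
$\omega=\dlog y_1\wedge\dlog y_2\wedge\dlog y_3$ does not depend on the basis
of~$M$. Contracting the identity $dg\wedge\omega=0$ with $D$ and $D'$ gives
\[
(D'g)\,\iota_D\omega+(Dg)\,\iota_{D'}\omega=dg\wedge\iota_D\iota_{D'}\omega .
\]
On $V_g$ we have $dg=d(z^2)=0$. So the pullback $\theta$ of $\iota_D\omega/Dg$ to
$V_g$ is independent of $D\ne0$. In any basis of $M$, with
$D_i=y_i\,\partial/\partial y_i$, this reads
\begin{equation}\label{eq!theta}
\theta=\frac{\dlog y_2\wedge\dlog y_3}{D_1g}
      =\frac{\dlog y_1\wedge\dlog y_3}{D_2g}
      =\frac{\dlog y_1\wedge\dlog y_2}{D_3g}.
\end{equation}
At each point of $U$ some $D_ig$ is invertible, and then $dz$ and the two forms
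$\dlog y_j$ with $j\ne i$ are a local basis of $\Omega^1_U$. So
\[
\eta=y^m\theta
\]
is a nonzero regular 2-form on~$U$.

Fix any $a\in A$. By~\eqref{c1}, one of the seven nonzero classes in $M/2M$
contains no element of~$A$; call it~$b$. Since
$\mathrm{GL}_3(\Z)\to\mathrm{GL}_3(\F_2)$ is surjective, we may choose the basis
of $M$ so that $a\equiv(0,1,0)$ and $b=(0,1,1)$. Now $D_2g+D_1D_2g$ is the sum of
those terms of $g$ with even exponent of $y_1$ and odd exponent of~$y_2$, so it
equals~$y^a$. Using $D_1D_1g=D_1g$ and \eqref{eq!theta}, we get
\begin{equation}\label{eq!symbol}
\begin{split}
\dlog(D_1g)\wedge\dlog y_3
 &=\dlog y_1\wedge\dlog y_3+\frac{D_2D_1g}{D_1g}\,\dlog y_2\wedge\dlog y_3\\
 &=(D_2g+D_1D_2g)\,\theta=y^a\theta .
\end{split}
\end{equation}

Let $\nu$ be a divisorial valuation with no centre on $U$, and consider the
linear function $\ell(a)=\nu(y^a)$ on~$M$. If $\ell\ne0$, then by~\eqref{c2}
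there is some $a\in A$ with $\ell(a)<\ell(m)$. Now \eqref{eq!log} and
\eqref{eq!symbol} give
\[
\nu(\eta)=\ell(m)-\ell(a)+\nu(y^a\theta)>0 .
\]
If $\ell=0$, then $\cO_\nu$ contains $k[M]$, and therefore also~$z$. So $\nu$ has
a centre on $V_g$, which must be one of the finitely many singular points. Every
monomial is then a unit of $\cO_\nu$ with constant residue. Taking $a=m$ in
\eqref{eq!symbol} and using the strict form of \eqref{eq!log}, we again get
$\nu(\eta)>0$. Lemma~\ref{lem!obs} completes the proof.
\end{proof}

\begin{remark}
The 3-form $\dlog z\wedge\eta$ exhibits $E=(z=0)$ as an anticanonical divisor
on~$U$. Under the resulting isomorphism $\Omega^2_U\cong T_U(-E)$, the form
$\eta$ corresponds to the vector field $z\,\partial/\partial z$.
\end{remark}

We need two instances of the theorem. In both, the coordinates on $T$ are
$y,u,v$, and $m=(1,1,1)$.

\begin{example}\label{eg!g1}
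Let
\[
g_1=y+uv(y+y^2+u+v).
\]
The exponents other than $m$ are $(1,0,0)$, $(2,1,1)$, $(0,2,1)$ and $(0,1,2)$.
Together with $m$, they are distinct and nonzero modulo~2. They are the vertices
of a tetrahedron, which has $m$ in its interior because
\[
5m=(1,0,0)+2\,(2,1,1)+(0,2,1)+(0,1,2).
\]
The derivatives with respect to $y,u,v$ are $1+uv$, $v(y+y^2+v)$ and
$u(y+y^2+u)$. On $T$ they vanish together only where $u=v=1$ and $y^2+y=1$. So
Theorem~\ref{th!cover} applies.
\end{example}

\begin{example}\label{eg!g2}
Let
\[
g_2=yuv+u^3+y^3u+yv^2+yv .
\]
The exponents other than $m$ are $(0,3,0)$, $(3,1,0)$, $(1,0,2)$ and $(1,0,1)$.
Together with $m$, they are distinct and nonzero modulo~2. They are the vertices
of a tetrahedron, and
\[
7m=2\,(0,3,0)+(3,1,0)+3\,(1,0,2)+(1,0,1).
\]
The derivatives with respect to $y,u,v$ are $uv+y^2u+v^2+v$, $yv+u^2+y^3$ and
$y(u+1)$. On $T$ they vanish together only where $u=1$, $v=y$ and $y^3+y^2=1$. So
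Theorem~\ref{th!cover} applies here too.
\end{example}

\subsection{Lifting to characteristic zero}\label{s!lift}

\begin{thm}\label{th!lift}
Let $f_1,\dots,f_{n-3},h\in R[x_1,\dots,x_n]$, and let
\[
\cW=(f_1=\dots=f_{n-3}=0,\ h\ne0)\subset\A^n_R .
\]
Suppose that the scheme $\cW_k$ is isomorphic to $V_g$, with $g$ as in
Theorem~\ref{th!cover}. Let $X$ be a projective 3-fold over $\Kbar\cong\C$ that
contains $\cW_{\Kbar}$ as an open subscheme. Then $X$ is not retract rational,
and every dominant rational map $\PP^3\dashrightarrow X$ has even degree.
\end{thm}

\begin{proof}
Let $\cV\subset\cW$ be the open subscheme where the Jacobian matrix of the $f_i$
has rank $n-3$. It is smooth over $R$, and its special fibre is the smooth locus
$U$ of~$V_g$. Since $\cV$ is flat over $R$ and $U$ is nonempty, $\cV_{\Kbar}$ is
a nonempty open subset of~$X$. If either conclusion failed, then $\cV_{\Kbar}$
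would have an odd decomposition by Lemma~\ref{lem!rat}. So would $U$, by
Lemma~\ref{lem!spec}, and this contradicts Theorem~\ref{th!cover}.
\end{proof}

Fix one of the families of \S\ref{s!families}. We call a choice of coefficients
in $\F_2$ a {\em model} for the family if every lift of these coefficients to $R$
defines a scheme with an open subscheme $\cW$ as in Theorem~\ref{th!lift}.

\begin{lemma}\label{lem!model}
Theorem~\ref{th!main} holds for every family that has a model, with the parities
in part~\eqref{main2} given by that model.
\end{lemma}

\begin{proof}
Part~\eqref{main2} is Theorem~\ref{th!lift} applied to lifts with integer
coefficients. The integer vectors of given parities are Zariski dense in the
space of coefficients, so those that define members are also dense.

For part~\eqref{main1}, let $X$ have coefficients $\alpha_1,\dots,\alpha_r\in\C$
that are algebraically independent over~$\Q$. Each residue class in $R$ is
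uncountable, so the model has a lift $\beta_1,\dots,\beta_r\in R$ that is also
algebraically independent. There is an isomorphism $\Kbar\cong\C$ taking each
$\beta_i$ to~$\alpha_i$, and so Theorem~\ref{th!lift} applies to~$X$.
\end{proof}

\section{Explicit models}\label{s!explicit}

It remains to find a model for each family. In all but one of them, the ambient
space has a coordinate $x$ of weight~1. The chart $x\ne0$ is then an affine space
over $\Z$, and we write equations on it by setting $x=1$. A polynomial of weighted
degree at most $d$ on this chart is the restriction of a unique form of
degree~$d$. So we only have to check inequalities between weights and degrees.
Unless we say otherwise, we take $h=yuv$ in Theorem~\ref{th!lift}.

\subsection{Codimension 1}

Let $X_d\subset\PP(1,a_1,a_2,a_3,a_4)$, with $a_1\le\dots\le a_4$ and
$d=\sum a_i$. Call the coordinates $x,y,u,v,z$, in that order. By quasismoothness
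at the last coordinate point, there is a monomial of degree $d$ that is either
$z^n$, or $z^n$ times one other variable. Since $d>a_3+a_4$, we have $n\ge2$, and
so $2a_4\le d$. Each term of $g_1$ has degree at most
$a_2+a_3+\max(2a_1,a_3)\le d$. So the equation
\[
z^2+y+uv(y+y^2+u+v)=0
\]
of $V_{g_1}$ is a model for all 95 families.

\subsection{Codimension 2}

\subsubsection{84 cases with a coordinate of weight 1}

Let $X_{d_1,d_2}\subset\PP(1,a_1,\dots,a_5)$, with $a_1\le\dots\le a_5$,
$d_1\le d_2$ and $d_1+d_2=\sum a_i$. We use the equations
\begin{equation}\label{eq!ci}
f_1=w+uv\qquad\text{and}\qquad f_2=z^2+y+w(y+y^2+u+v).
\end{equation}
Eliminating $w$ shows that they define $V_{g_1}$ on the open set $yuv\ne0$. So
they are a model, provided that the weights $a_i$ can be assigned to $y,z,u,v,w$
in such a way that $\deg f_1\le d_1$ and $\deg f_2\le d_2$.

Every family in the list (see \cite{IF} or \cite[Table~2]{BF}) satisfies
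\begin{equation}\label{eq!ineq2}
a_5<d_1,\qquad 2a_4\le d_2\qquad\text{and}\qquad a_2+a_5\le d_2 .
\end{equation}
In 78 cases, $d_1=a_i+a_5$ for some $i\le4$, and we set $\wt u=a_i$ and
$\wt v=a_5$. The other six cases are
\[
\begin{array}{ll}
X_{6,10}\subset\PP(1,2,2,3,4,5), & X_{10,14}\subset\PP(1,2,4,5,6,7),\\
X_{12,16}\subset\PP(1,2,5,6,7,8), & X_{14,18}\subset\PP(1,2,6,7,8,9),\\
X_{12,20}\subset\PP(1,4,5,6,7,10),\qquad & X_{18,30}\subset\PP(1,6,8,9,10,15).
\end{array}
\]
These have $d_1=a_2+a_4$ and $d_2=2a_5$, and we set $\wt u=a_2$ and $\wt v=a_4$.
In all 84 cases, assign the remaining three weights so that
$\wt w\le\wt y\le\wt z$.

Then $\deg uv=d_1$ and $\wt w<d_1$, so $\deg f_1=d_1$. The weights of $w,y,z$ add
up to $d_2$, so $y$, $wy$ and $wy^2$ have degree at most~$d_2$. That leaves the
terms $z^2$, $wu$ and~$wv$. In the first 78 cases we have $\wt z\le a_4$ and
$\wt w\le a_2$, so \eqref{eq!ineq2} bounds their degrees by~$d_2$. In the other
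six, every weight is at most $d_2/2$. So \eqref{eq!ci} is a model in each case.

\begin{example}
Consider $X_{3,3}\subset\PP(1^5,2)$, in coordinates $x,y,z,w,u,v$. Let $G_1$ and
$G_2$ be any forms of degree~3 with integer coefficients such that
\[
x^2w+uv+2G_1=0,\qquad xz^2+x^2y+w(xy+y^2+xu+v)+2G_2=0
\]
defines a quasismooth 3-fold. Then this 3-fold is not stably rational over~$\C$.
\end{example}

\subsubsection{1 case with no coordinate of weight 1}

The remaining family is $X_{12,14}\subset\PP(2,3,4,5,6,7)$. Write $x_i$ for the
coordinate of weight $i$, and take
\[
f_1=x_3^2x_6,\qquad
f_2=x_7^2+x_2^3x_3x_5+x_2x_3x_4x_5+x_4x_5^2+x_2x_3^4+x_2x_4^3 .
\]
Since $x_3/x_2$ has degree~1, the chart $x_2x_3\ne0$ is isomorphic over $\Z$ to
the slice $x_2=x_3=s$, with coordinates $s\ne0$ and $x_4,\dots,x_7$. Take
$h=sx_4x_5$. The first equation says that $x_6=0$. The substitution
\[
y=\frac{x_5}{s^2},\qquad u=\frac{s}{x_4},\qquad v=\frac{x_4^2}{s^3},\qquad
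z=\frac{x_7}{s^3}
\]
is invertible, because $s=1/(u^2v)$ and $x_4=s/u$. It turns $f_2/s^6$ into
$z^2+g_1$, so these equations are a model.

\subsection{Codimension 3}

\subsubsection{The intersection of three quadrics}

For $X_{2,2,2}\subset\PP^6$ we take the three polynomials
\[
w+uv,\qquad t+y^2,\qquad z^2+y+w(y+t+u+v).
\]
Eliminating $w$ and $t$ gives $V_{g_1}$, so this is a model.

\subsubsection{69 Pfaffian cases}

Call the coordinates $x,y,z,u,v,s,t$. We use the skew matrix whose entries above
the diagonal are
\begin{equation}\label{eq!matrix}
\begin{pmatrix}
m_{12}&m_{13}&m_{14}&m_{15}\\ &m_{23}&m_{24}&m_{25}\\ &&m_{34}&m_{35}\\ &&&m_{45}
\end{pmatrix}
=
\begin{pmatrix}
y&y&u&v+1\\ &u&v&s+y^2\\ &&s&t\\ &&&z^2
\end{pmatrix}.
\end{equation}
Its shape is that of the Pfaffian presentation of a Weierstrass cubic as an
elliptic normal quintic (see \cite{Fis}), with $y$ and $z$ as parameters.

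For any lift of \eqref{eq!matrix} to $R$, take $h=m_{12}\,yuv$. Where $m_{12}$ is
invertible, the Pfaffian ideal is generated by the three Pfaffians that
involve~$m_{12}$. So we have three equations in $\A^6_R$, as
Theorem~\ref{th!lift} requires. Modulo~2 they are
\begin{align*}
ys+yv+u^2&=0,\\
yt+y(s+y^2)+u(v+1)&=0,\\
yz^2+u(s+y^2)+v(v+1)&=0 .
\end{align*}
The first gives $s=v+u^2/y$, and the second eliminates~$t$. After multiplying by
$y$, the third becomes
\[
(yz)^2=yuv+u^3+y^3u+yv^2+yv .
\]
So the special fibre is $V_{g_2}$.

Let $e_{ij}$ be the degree of the $(i,j)$ entry in the given family. Then
\eqref{eq!matrix} is a model whenever
\begin{equation}\label{eq!bounds}
\begin{aligned}
\wt y&\le\min(e_{12},e_{13},\lfloor e_{25}/2\rfloor),\qquad&
\wt z&\le\lfloor e_{45}/2\rfloor,\\
\wt u&\le\min(e_{14},e_{23}),&
\wt v&\le\min(e_{15},e_{24}),\\
\wt s&\le\min(e_{25},e_{34}),&
\wt t&\le e_{35}.
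\end{aligned}
\end{equation}
We are free to choose the order of the five indices of the matrix, and the
assignment of the six weights to the variables. Table~\ref{tab!pf} gives a choice
that satisfies \eqref{eq!bounds} for each of the 69 families. So all 250 families
have models, and Theorem~\ref{th!main} follows from Lemma~\ref{lem!model}.\qed

\begin{example}
Family no.~12062 lies in $\PP(1^3,2^4)$, and every matrix entry has degree~2.
With $x,y,z$ of weight~1 and $u,v,s,t$ of weight~2, the model is
\[
\begin{pmatrix}
xy&xy&u&v+x^2\\ &u&v&s+y^2\\ &&s&t\\ &&&z^2
\end{pmatrix}.
\]
Adding twice a general integral form of degree~2 to each entry gives a Fano
3-fold over $\Q$ that is not stably rational over~$\C$.
\end{example}

\subsection{Codimension 4}\label{s!codim4}

Theorem~\ref{th!main} does not extend to all families in codimension~4. A smooth
divisor of bidegree $(3,1)$ in $\PP^3\times\PP^1$ is a Fano 3-fold of index~1,
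anticanonically embedded in $\PP^7$ by the Segre map. It projects birationally
to~$\PP^3$.

\appendix
\section{Weights of the Pfaffian Fano 3-folds}

Let $X\subset\PP(1,a_1,\dots,a_6)$ be in one of the 69 Pfaffian families. Put
$\sigma=a_1+\dots+a_6$, and let $d_i$ be the degree of the Pfaffian that omits
row and column~$i$. With $c_i=\sigma-2d_i$, the matrix entries have degrees
\[
e_{ij}=(c_i+c_j)/2 .
\]

The first column of Table~\ref{tab!pf} lists the $c_i$ in the order we use. The
second lists the six bounds in \eqref{eq!bounds}, for $y,z,u,v,s,t$ in that
order. The last lists the weights we assign to these variables. To check
\eqref{eq!bounds}, compare the last column with the second, entry by entry. A
blank entry repeats the one above it.

In the first 51 families the $c_i$ are in increasing order. In the next 17, the
third and fourth are exchanged. In the last family, the second and third are
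exchanged.

\begin{longtable}{llrl}
\caption{Codimension 3: weights for the model \eqref{eq!matrix}.}\label{tab!pf}\\
\toprule
$c_1,\dots,c_5$ & bounds & no. & weights of $y,z,u,v,s,t$\\
\midrule
\endfirsthead
\toprule
$c_1,\dots,c_5$ & bounds & no. & weights of $y,z,u,v,s,t$\\
\midrule
\endhead
\bottomrule
\endlastfoot
$1,1,1,1,3$ & $1,1,1,1,1,2$ & 24077 & $1,1,1,1,1,2$\\
$0,2,2,2,2$ & $1,1,1,1,2,2$ & 20543 & $1,1,1,1,2,2$\\
$1,1,1,3,3$ & $1,1,1,2,2,2$ & 16338 & $1,1,1,2,2,2$\\
$0,2,2,2,4$ & $1,1,1,2,2,3$ & 16226 & $1,1,1,2,2,3$\\
$2,2,2,2,2$ & $1,1,2,2,2,2$ & 12062 & $1,1,2,2,2,2$\\
$1,1,3,3,3$ & $1,1,2,2,2,3$ & 11436 & $1,1,2,2,2,3$\\
$0,2,2,4,4$ & $1,2,2,2,3,3$ & 11122 & $1,1,2,2,3,3$\\
$1,1,3,3,5$ & $1,2,2,2,3,4$ & 11105 & $1,1,2,2,3,4$\\
 & & 6859 & $1,2,2,2,3,3$\\
$0,2,2,4,6$ & $1,2,2,3,3,4$ & 11003 & $1,1,2,3,3,4$\\
$0,2,4,4,6$ & $1,2,2,3,4,5$ & 10984 & $1,1,2,3,4,5$\\
 & & 5858 & $1,2,2,3,3,5$\\
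$0,2,4,6,8$ & $1,3,3,4,5,6$ & 10962 & $1,1,3,4,5,6$\\
 & & 5175 & $1,2,3,4,5,5$\\
$2,2,2,4,4$ & $1,2,2,3,3,3$ & 5962 & $1,2,2,3,3,3$\\
$1,3,3,3,5$ & $2,2,2,3,3,4$ & 5865 & $1,2,2,3,3,4$\\
$2,2,4,4,4$ & $1,2,3,3,3,4$ & 5515 & $1,2,3,3,3,4$\\
$1,3,3,5,5$ & $2,2,3,3,4,4$ & 5302 & $1,2,3,3,4,4$\\
$2,2,4,4,6$ & $2,2,3,3,4,5$ & 5267 & $1,2,3,3,4,5$\\
$0,2,4,6,6$ & $1,3,3,3,4,5$ & 5264 & $1,2,3,3,4,5$\\
$1,3,3,5,7$ & $2,3,3,4,4,5$ & 5201 & $1,2,3,4,4,5$\\
 & & 2420 & $2,2,3,3,4,5$\\
$1,3,5,5,7$ & $2,3,3,4,5,6$ & 5162 & $1,2,3,4,5,6$\\
 & & 1409 & $2,3,3,4,4,5$\\
$0,2,4,6,10$ & $1,4,3,4,5,7$ & 5160 & $1,2,3,4,5,7$\\
$1,3,5,7,9$ & $2,4,4,5,6,7$ & 5139 & $1,2,4,5,6,7$\\
 & & 1250 & $2,3,4,4,5,7$\\
 & & 1184 & $2,3,4,5,5,6$\\
$2,4,4,6,6$ & $2,3,4,4,5,5$ & 4999 & $1,3,4,4,5,5$\\
 & & 1396 & $2,3,3,4,5,5$\\
$3,3,5,5,7$ & $2,3,4,4,5,6$ & 4988 & $1,3,4,4,5,6$\\
 & & 1252 & $2,3,4,4,5,5$\\
$2,4,4,6,8$ & $3,3,4,5,5,6$ & 4937 & $1,3,4,5,5,6$\\
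$2,4,6,6,8$ & $3,3,4,5,6,7$ & 4914 & $1,3,4,5,6,7$\\
 & & 1180 & $2,3,4,5,5,7$\\
$0,2,6,8,10$ & $1,4,4,5,6,8$ & 4913 & $1,3,4,5,6,7$\\
$2,4,6,8,10$ & $3,4,5,6,7,8$ & 4895 & $1,3,5,6,7,8$\\
 & & 568 & $3,4,5,5,6,7$\\
$3,5,5,7,9$ & $3,4,5,6,6,7$ & 4849 & $1,4,5,6,6,7$\\
 & & 641 & $3,4,4,5,6,7$\\
$3,5,7,7,9$ & $3,4,5,6,7,8$ & 4838 & $1,4,5,6,7,8$\\
$3,5,7,9,11$ & $4,5,6,7,8,9$ & 4824 & $1,4,6,7,8,9$\\
 & & 1090 & $2,5,6,7,7,8$\\
 & & 454 & $4,4,5,6,7,9$\\
 & & 392 & $4,5,5,6,7,8$\\
$4,6,8,10,12$ & $4,5,7,8,9,10$ & 4809 & $1,5,7,8,9,10$\\
$5,7,9,11,13$ & $5,6,8,9,10,11$ & 4796 & $1,6,8,9,10,11$\\
 & & 298 & $5,6,7,8,9,10$\\
$0,4,6,8,10$ & $2,4,4,5,7,8$ & 1168 & $2,3,4,5,7,7$\\
$0,4,6,10,14$ & $2,6,5,7,8,10$ & 1153 & $2,3,5,7,8,9$\\
$0,6,8,10,14$ & $3,6,5,7,9,11$ & 543 & $3,4,5,7,8,11$\\
\midrule
$1,1,3,1,3$ & $1,1,1,1,2,3$ & 20523 & $1,1,1,1,2,3$\\
$0,2,4,2,4$ & $1,1,1,2,3,4$ & 16205 & $1,1,1,2,3,4$\\
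$0,2,4,2,6$ & $1,2,1,2,3,5$ & 11103 & $1,2,1,2,3,5$\\
$1,3,5,3,5$ & $2,2,2,3,4,5$ & 5844 & $1,2,2,3,4,5$\\
$0,2,6,4,8$ & $1,3,2,3,5,7$ & 5840 & $1,2,2,3,5,7$\\
 & & 5262 & $1,3,2,3,4,7$\\
$0,2,6,4,10$ & $1,3,2,3,5,8$ & 5259 & $1,3,2,3,5,8$\\
$0,2,8,6,10$ & $1,4,3,4,6,9$ & 4986 & $1,4,3,4,5,9$\\
$0,4,8,6,10$ & $2,4,3,5,7,9$ & 2404 & $2,2,3,5,7,9$\\
$2,4,6,4,8$ & $3,3,3,4,5,7$ & 1394 & $2,3,3,4,5,7$\\
$1,3,7,5,9$ & $2,3,3,4,6,8$ & 1391 & $2,3,3,4,5,8$\\
$2,4,8,6,10$ & $3,4,4,5,7,9$ & 1166 & $2,3,4,5,7,9$\\
$0,4,10,6,14$ & $2,5,3,5,8,12$ & 1157 & $2,5,3,5,7,12$\\
$4,6,10,8,12$ & $4,5,6,7,9,11$ & 1081 & $2,5,6,7,9,11$\\
 & & 510 & $3,5,6,7,8,11$\\
$2,4,8,6,12$ & $3,4,4,5,7,10$ & 868 & $3,3,4,5,7,10$\\
$3,5,9,7,11$ & $4,4,5,6,8,10$ & 548 & $3,4,5,6,7,10$\\
\midrule
$4,8,6,10,12$ & $5,5,7,8,8,9$ & 326 & $5,5,6,7,8,9$\\
\end{longtable}

\end{document}
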